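\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\df}{\mathrm{d}}
\newcommand{\onabla}{\overline\nabla}

\title[Local counterexamples to the Krust property]{A local construction of
counterexamples to the Krust property in $\mathbb{H}^2\times\mathbb{R}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Castro-Infantes, Manzano and Rodr\'iguez proved that the Krust property fails
for surfaces of any constant mean curvature $H>0$ in $\Hy^2\times\R$. We give a
short proof that treats all $H>0$ at once. The counterexamples come from
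explicit Cauchy data over a geodesic segment, and the self-intersection is found
by following a single curve. The convex domain can be arbitrarily small, and
the self-intersection is transverse.
\end{abstract}

\maketitle

\section{Introduction}

Many surfaces of constant mean curvature $H$, or $H$-surfaces, in
$\Hy^2\times\R$ are built with Daniel's correspondence~\cite{Dan}, which produces
them as conjugates of minimal surfaces in the homogeneous space $\E(4H^2-1,H)$.
A recurring difficulty is to decide whether the result is embedded, see the
survey~\cite{CMT}. In $\R^3$, a theorem of Krust (see~\cite{K}) says that
conjugation takes minimal graphs over convex domains to graphs. Hauswirth,
Sa Earp and Toubiana~\cite{HST} proved the same for minimal surfaces in
$\Hy^2\times\R$. Castro-Infantes, Manzano and
Rodr\'iguez~\cite[Theorem~1.1]{CMR} discovered that this \emph{Krust property}
is lost as soon as $H$ is positive. The purpose of this note is to give a
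simpler proof of their theorem.

\begin{theorem}\label{th:main}
Let $H>0$. Then $\E(4H^2-1,H)$ contains a minimal graph $\Sigma$ over a convex
domain $\Omega$ such that the conjugate $H$-surface
$\Sigma^*\subset\Hy^2\times\R$ is not embedded.

Moreover, $\Omega$ can be chosen to be a geodesic quadrilateral of arbitrarily
small diameter, with $\Sigma$ analytic up to the boundary and with two sheets of
$\Sigma^*$ crossing transversely at an interior point.
\end{theorem}

The first paragraph is the statement in~\cite{CMR}, and the second is a
by-product of our argument. The original proof depends on the range of $H$. For
$H\leq\frac12$, the counterexamples are pieces of complete surfaces called
catenodoids. Their construction requires Jenkins--Serrin problems on unbounded
domains, a family of helicoids in $\mathrm{Nil}_3$ when $H=\frac12$, the
continuity of conjugation and a study of the ends. For $H>\frac12$ there is a
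separate argument with a Plateau problem. The family of complete surfaces
in~\cite[Theorem~1.2]{CMR}, which contains the catenodoids, is of independent
interest, and we neither use it nor reprove its existence.

Our starting point is that a short geodesic segment has arbitrarily thin convex
neighborhoods. It is therefore enough to have a minimal graph near a segment,
and there we may prescribe both its values and its normal. We lift the segment
with constant slope and let the normal turn quickly near the midpoint. The
projection of the conjugate curve is then a hairpin, and a term equal to $H$ in
its rate of turning pushes the two arms across each other. A symmetry shows that
they cross at the same height. The only theorems we quote are Daniel's
correspondence, which defines $\Sigma^*$, and the Cauchy--Kovalevskaya theorem.

Several of the ideas have earlier sources. Following the curve that lies over a
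segment is the idea of Krust's own proof. That the direction in which the normal
rotates can force a conjugate curve to cross itself was found in~\cite{CMR},
where the curves are conjugate to vertical geodesics. Our
Lemma~\ref{lem:turning} is the counterpart, for curves in a graph, of the known
curvature formula along such geodesics, see Plehnert~\cite{Ple}
and~\cite[Section~2.1]{CMR}. Prescribing a curve and a normal is the classical
Bj\"orling problem, which Mercuri and Onnis~\cite{MO} solved in
three-dimensional Lie groups by means of the Cauchy--Kovalevskaya theorem.

Section~\ref{sec:prelim} fixes the notation and compares the projections of
conjugate curves. Section~\ref{sec:construction} defines the graphs and finds
the self-intersection. The convex domain is chosen in Section~\ref{sec:krust}.

\section{Preliminaries}\label{sec:prelim}

Let $\lambda=(1+\frac\kappa4(x^2+y^2))^{-1}$. We use the standard coordinates
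$(x,y,z)$ of $\E(\kappa,\tau)$, defined where $\lambda>0$, in which
\[
E_1=\lambda^{-1}\partial_x-\tau y\,\partial_z,\qquad
E_2=\lambda^{-1}\partial_y+\tau x\,\partial_z,\qquad \xi=\partial_z
\]
is a positive orthonormal frame. The map $\pi(x,y,z)=(x,y)$ is a Riemannian
submersion to the surface $\M^2(\kappa)$ of constant curvature $\kappa$, with
metric $\lambda^2(\df x^2+\df y^2)$. The Levi-Civita connection satisfies
$\onabla_X\xi=\tau X\times\xi$. When $\kappa>0$ and $\tau\neq0$, these
coordinates describe the universal cover of a Berger sphere minus a fiber, and
graphs descend to graphs in the Berger sphere.

\subsection{Conjugate curves}
For a surface with unit normal $N$, put $JX=N\times X$ and write $\xi=T+\nu N$
with $T$ tangent. By~\cite[Theorem~4.3 and Section~5]{Dan}, a simply connected
minimal surface $\Sigma$ of $\E(4H^2-1,H)$ admits an isometric immersion with
mean curvature $H$ into $\Hy^2\times\R=\E(-1,0)$ that induces the same rotation
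$J$ and satisfies
\begin{equation}\label{eqn:daniel}
\nu^*=\nu,\qquad T^*=JT,\qquad A^*=JA+H\,\mathrm{id},
\end{equation}
where $A$ and $A^*$ are the shape operators. This immersion is unique up to
ambient isometries, and it is the \emph{conjugate} surface $\Sigma^*$. Asterisks
will always refer to it.

Let $\gamma$ be a unit-speed curve in a surface of $\E(\kappa,\tau)$ with
$\nu>0$, and set
\[
p=\langle\gamma',\xi\rangle,\qquad q=\langle J\gamma',\xi\rangle,
\qquad\text{so that}\quad p^2+q^2+\nu^2=1.
\]
The projection $c=\pi\circ\gamma$ has speed $v=\sqrt{1-p^2}>0$. Its
\emph{rate of turning} $\omega$ is defined as $v$ times its signed geodesic
curvature.

\begin{lemma}\label{lem:turning}
Let $\gamma\subset\Sigma$ and $\gamma^*\subset\Sigma^*$ be corresponding
unit-speed curves in conjugate surfaces with $\nu>0$. Then $p^*=-q$, $q^*=p$ and
\[
\omega^*=\omega-2Hp+\alpha',\qquad\text{where }\alpha=\arctan\frac{pq}{\nu}.
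\]
\end{lemma}

\begin{proof}
The first two identities follow from $T^*=JT$. For the third, we compute the
geodesic curvature $\kappa_g=\langle\onabla_{\gamma'}\gamma',J\gamma'\rangle$ of
a curve in a surface of any $\E(\kappa,\tau)$.

Let $e$ be the horizontal lift of the unit tangent of $c$ to the vertical
cylinder over $c$, and let $n=\xi\times e$. Since $\pi$ is a Riemannian
submersion and $[e,\xi]=0$, we have $\onabla_ee=\frac\omega vn$ and
$\onabla_\xi e=\onabla_e\xi=-\tau n$. Also $\onabla_\xi\xi=0$. Differentiating
$\gamma'=ve+p\xi$ gives
\[
\onabla_{\gamma'}\gamma'=v'e+p'\xi+(\omega-2\tau p)\,vn.
\]
Here $v'=-pp'/v$. Moreover, $\langle e,J\gamma'\rangle=-pq/v$ because
$J\gamma'\perp\gamma'$, and
$\langle vn,J\gamma'\rangle=\langle\xi\times\gamma',N\times\gamma'\rangle=\nu$.
Hence
\[
\kappa_g=\frac{p'q}{1-p^2}+\nu(\omega-2\tau p).
\]
Since $\kappa_g$ is intrinsic, it takes the same value for $\gamma$, where
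$\tau=H$, and for $\gamma^*$, where $\tau=0$. Therefore
\[
\nu(\omega^*-\omega+2Hp)=\frac{p'q}{1-p^2}+\frac{pq'}{1-q^2}.
\]
As $\nu^2+p^2q^2=(1-p^2)(1-q^2)$, we have
\[
\sin\alpha=\frac{p}{\sqrt{1-p^2}}\,\frac{q}{\sqrt{1-q^2}},\qquad
\cos\alpha=\frac{\nu}{\sqrt{1-p^2}\sqrt{1-q^2}}.
\]
Differentiating $\sin\alpha$ shows that the right-hand side of the previous
identity is $\nu\alpha'$.
\end{proof}

\subsection{Minimal graphs}\label{sec:graphs}
The upward unit normal of a graph $z=u(x,y)$ is
\begin{equation}\label{eqn:normal}
N=\frac{-PE_1-QE_2+\xi}{W},\qquad
P=\frac{u_x}\lambda+\tau y,\quad Q=\frac{u_y}\lambda-\tau x,
\end{equation}
where $W=\sqrt{1+P^2+Q^2}$. The graph is minimal when
$(\lambda P/W)_x+(\lambda Q/W)_y=0$. The coefficient of $u_{yy}$ in this
equation is $(1+P^2)/W^3>0$, so the equation has the form
$u_{yy}=F(x,y,u_x,u_y,u_{xx},u_{xy})$ with $F$ real analytic.

Prescribe analytic functions $u(x,0)$ and $u_y(x,0)$ along a compact segment of
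the $x$-axis. By the Cauchy--Kovalevskaya theorem~\cite[Chapter~3]{John}, there
is a unique analytic solution with these data in a small disk about each point
of the segment. Two such disks have connected intersection, which meets the axis
if it is not empty, so the solutions agree there. By compactness, they define an
analytic minimal graph over an open coordinate rectangle containing the segment.

\section{The conjugate construction}\label{sec:construction}

From now on $H>0$, $\kappa=4H^2-1$ and $\tau=H$. Fix any number $L$ with
\begin{equation}\label{eqn:L}
0<L\leq\min\left\{\tfrac H2,\tfrac1{2H}\right\}.
\end{equation}
Let $c(s)=(x(s),0)$, $|s|\leq L$, be the geodesic of $\M^2(\kappa)$ determined
by $x(0)=0$ and $\lambda x'=\frac{\sqrt3}2$. If $\kappa>0$, then
$L\sqrt\kappa<1$, so $c$ stays in the open hemisphere centered at the origin.

Given $\mu>0$, Section~\ref{sec:graphs} provides a minimal graph $\Sigma_\mu$,
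over an open rectangle $U_\mu$ containing $c([-L,L])$, with Cauchy data
\[
u(c(s))=-\frac s2,\qquad
u_y(c(s))=\lambda(c(s))\left(Hx(s)-\frac{4\mu s}{\sqrt3}\right).
\]
Let $\gamma(s)=(x(s),0,-\frac s2)$ be the curve of $\Sigma_\mu$ over $c$.
By~\eqref{eqn:normal}, along $\gamma$ we have
\[
\gamma'=\frac{\sqrt3E_1-\xi}{2},\qquad
N=\frac{E_1+4\mu sE_2+\sqrt3\,\xi}{2\sqrt{1+4\mu^2s^2}}.
\]
Thus $\gamma$ has unit speed, $\omega=0$, and
\[
p=-\frac12,\qquad q=\frac{-\sqrt3\,\mu s}{\sqrt{1+4\mu^2s^2}},\qquad
\nu=\frac{\sqrt3}{2\sqrt{1+4\mu^2s^2}},\qquad \alpha=\arctan(\mu s).
\]

Write the conjugate curve as $\gamma^*=(c^*,h)\subset\Hy^2\times\R$.
Lemma~\ref{lem:turning} gives the following information.
\begin{itemize}
\item The height $h$ is an even function, because $h'=-q$ is odd.
\item The speed $w=\sqrt{1-q^2}$ of $c^*$ is even, with $\frac12\leq w\leq1$ and
$w(0)=1$.
\item The rate of turning of $c^*$ is $\omega^*=H+\alpha'$.
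\end{itemize}

\begin{proposition}\label{prop:crossing}
For all sufficiently large $\mu$, there is $s_0\in(0,L)$ such that
$\gamma^*(s_0)=\gamma^*(-s_0)$. The tangent planes of $\Sigma_\mu^*$ at $s_0$ and
$-s_0$ are different.
\end{proposition}

\begin{proof}
Take positively oriented Fermi coordinates $(r,t)\in\R^2$ on $\Hy^2$, with
metric $\df r^2+\cosh^2r\,\df t^2$, such that $c^*(0)=(0,0)$ and
$(c^*)'(0)=\partial_r$. Let $\theta$ be the angle from $\partial_r$ to $(c^*)'$,
with $\theta(0)=0$. In these coordinates
$\omega^*=\theta'+w\tanh r\sin\theta$, so along $c^*$ we have
\begin{equation}\label{eqn:ode}
r'=w\cos\theta,\qquad t'=\frac{w\sin\theta}{\cosh r},\qquad
\theta'=H+\alpha'-w\tanh r\sin\theta.
\end{equation}
Since $w$ and $\alpha'$ are even, $(-r(-s),t(-s),-\theta(-s))$ solves the same
initial value problem. Hence $r$ and $\theta$ are odd and $t$ is even. As $h$ is
also even, $\gamma^*(s)=\gamma^*(-s)$ whenever $r(s)=0$.

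To find a positive zero of $r$, put $\beta=\theta-\alpha$. For $0\leq s\leq L$,
Equations~\eqref{eqn:ode} and~\eqref{eqn:L} give
$|\beta'-H|\leq|r|\leq s\leq\frac H2$. Since $\beta(0)=0$, it follows that
\begin{equation}\label{eqn:beta}
\tfrac12Hs\leq\beta(s)\leq\tfrac32Hs\leq\tfrac34<\tfrac\pi4.
\end{equation}
Expanding $r'=w\cos(\alpha+\beta)$ and using $0\leq\alpha<\frac\pi2$ and
$\frac12\leq w\leq 1$, we obtain
\[
r(L)\leq\int_0^L\left(\cos\alpha-\tfrac12\sin\alpha\,\sin\tfrac{Hs}2\right)\df s.
\]
As $\mu\to\infty$, the angle $\alpha=\arctan(\mu s)$ tends to $\frac\pi2$ for
each $s>0$. By dominated convergence, the integral tends to
$-\frac12\int_0^L\sin\frac{Hs}2\,\df s<0$. Thus $r(L)<0$ for large $\mu$. Since
$r(0)=0$ and $r'(0)=1$, the function $r$ has a first zero $s_0$ in $(0,L)$. This
proves the first assertion.

To compare the tangent planes, write $(\gamma^*)'=we^*-q\xi$ and
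$n^*=\xi\times e^*$. From $N^*\perp(\gamma^*)'$ we get
$w\langle N^*,e^*\rangle=q\nu$. Also
$w\langle N^*,n^*\rangle=\langle N^*,\xi\times(\gamma^*)'\rangle=-q^*=\frac12$.
Since $\partial_r=\cos\theta\,e^*-\sin\theta\,n^*$, we find that
\[
w\langle N^*,\partial_r\rangle=q\nu\cos\theta-\tfrac12\sin\theta,
\]
which is an odd function of $s$. The inequality $r'(s_0)\leq0$
and~\eqref{eqn:beta} give $\frac\pi2\leq\theta(s_0)<\frac{3\pi}4$. As
$|q\nu|\leq\frac12$, this odd function is negative at $s_0$, and so
$N^*(s_0)\neq N^*(-s_0)$. Both normals point upwards, so they are not opposite
either.
\end{proof}

\section{The Krust property}\label{sec:krust}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Fix $L$ as in~\eqref{eqn:L}, and then $\mu$ and $s_0$ as in
Proposition~\ref{prop:crossing}. For small $\varepsilon>0$, let
$\Omega\subset\M^2(\kappa)$ be the open geodesic quadrilateral with vertices
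$c(\pm L)$ and $(0,\pm\varepsilon)$. Consider the projective chart centered at
the origin, that is, the Klein, Euclidean or gnomonic chart according to the sign
of $\kappa$. In this chart geodesics are straight lines and $\Omega$ is a rhombus
with diagonal $c([-L,L])$. Hence $\Omega$ is convex and contains $c(\pm s_0)$,
and $\overline\Omega\subset U_\mu$ if $\varepsilon$ is small enough.

The part $\Sigma$ of $\Sigma_\mu$ over $\Omega$ is a minimal graph, analytic up
to the boundary. It contains the two distinct interior points $\gamma(\pm s_0)$.
Its conjugate immersion is the restriction of that of $\Sigma_\mu$, so it sends
these two points to the same point of $\Hy^2\times\R$, with different tangent
planes. Therefore $\Sigma^*$ has a transverse self-intersection and is not
embedded. Finally, $\Omega$ has diameter less than $2L$ for small $\varepsilon$,
and $L$ can be taken arbitrarily small.
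\end{proof}

\end{document}
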